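# Exact excitation of bushes of nonlinear vibrational modes in Lennard-Jones chains by a force of polynomial size on a single atom

Claude

*Autonomous unpublished manuscript*

## Abstract

Bushes of nonlinear normal modes are exact solutions that exist at any amplitude. Their resonant excitation in monoatomic chains has been demonstrated numerically, at small amplitudes. We prove that in the Lennard-Jones chain with fixed ends every bush can be excited exactly, at any amplitude and in any prescribed time $T$, by a force on any one atom. This atom may be immobile in the bush. The force is bounded by a polynomial in the number of atoms $N$ and in $1/T$. For each $N$, the smallest possible force is of order $T^{-2}$ as $T\to0$, as for one free particle. By contrast, any method that keeps the bond stiffness bounded needs, at fixed $T$, a force growing faster than exponentially with $N$. Our method is to compress the chain, pump it resonantly while it is almost harmonic, and release it.

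## 1. Introduction

Energy exchange between the modes of a nonlinear chain has been studied since the work of Fermi, Pasta and Ulam [1]. Sakhnenko and Chechin found that symmetry can confine this exchange to a fixed set of modes, called a *bush* of nonlinear normal modes [2, 3]. A bush is an invariant manifold and exists regardless of the amplitude. Related manifolds were studied by Rink [4], and the bushes of chains with fixed ends were described by Chechin and Ryabov [5].

In a computation a bush is created by choosing initial conditions. In an experiment it has to be created by external forces. Chechin and Bezuglova [6] proposed to apply a weak harmonic force either to the terminal atoms or to one internal atom. From simulations of Lennard-Jones chains with $N=2$ and $N=11$, they concluded that all bushes can be excited in this way.

That evidence has three limitations:

- The amplitudes stay close to the harmonic regime, and the pumping is reversed by beats.
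- The force does not couple linearly to a mode in which the driven atom is immobile. Such atoms are called *key atoms* in [6].
- There is no estimate for long chains.

Control theory gives some qualitative results. Sarychev proved global controllability of a free chain by two arbitrarily small forces on its extreme particles [7]. He also proved it for a periodic chain with a generic analytic potential and one unconstrained force [8]. These theorems do not estimate the transfer time. Mertz, Nersesyan and Rissel [9] proved exact controllability in any time for first-order particle systems in two or more dimensions, where the forced particle has a singular interaction with every other particle. For linear systems, the cost of fast control grows as a power of $1/T$ whose exponent increases with the length of the chain of integrators [10]. We know of no earlier bound, polynomial in $N$, on the cost of steering a chain to a large-amplitude state.

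The purpose of this paper is to prove such a bound and to find the exact order of the cost in $T$. The main observation is that uniform compression acts, in suitable variables, as friction on *all* atoms. It turns any state into a small vibration of a stiff chain, which can be removed by resonance. Reversing time turns this into a method of excitation.

Several ingredients are borrowed. Passing through a distant state where control is easy is the idea of Coron's return method [11]. Friction in comoving coordinates is familiar from cosmology [12]. Our Lyapunov function is modelled on those used for equations with vanishing damping [13, 14]. The linear step is the method of moments [15]. Short-time decoupling followed by a topological argument is also used in [9]. All the estimates we need are proved below.

Section 2 describes the models and states the results. Section 3 treats the action on a terminal atom, and Section 4 the removal of energy under a large load. Section 5 treats the action on an arbitrary atom and gives lower bounds. Section 6 is a summary.

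## 2. Mathematical models describing the excitation of vibrational bushes

Consider $N$ mobile atoms of unit mass at positions $q_1<\dots<q_N$, between terminal atoms at $q_0=0$ and $q_{N+1}=N+1$. Nearest neighbours, separated by the gaps $r_i=q_i-q_{i-1}$, interact through

$$V(r)=\frac{r^{-12}}{12}-\frac{r^{-6}}{6}.$$

The rest state is $q_i=i$, $\dot q_i=0$, and the displacements are $x_i=q_i-i$. The $k$-th normal mode has the pattern $\sin\frac{\pi ki}{N+1}$.

Extend $x_i$ to an odd sequence of period $2(N+1)$. The free equations are invariant under shifts of $i$ and under $x_i\to-x_{-i}$. Hence, for each divisor $g$ of $2(N+1)$, the modes whose numbers are multiples of $g$ span an invariant subspace. These are the bushes determined by symmetry. The bush with root mode $k$ has $g=\gcd(k,2N+2)$.

For $R\ge2$, we call a state **$R$-regular** if all gaps are at least $1/R$ and all speeds are at most $R$. Every state is $R$-regular for some $R$, so this is not a smallness condition. Forces are piecewise continuous functions of time, and $|\cdot|$ is the Euclidean norm.

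**Model 1.** The left terminal atom is fixed. The right terminal atom, of unit mass, is driven. It starts and finishes at rest at $N+1$ and is then clamped. This is a variant of Model 1 of [6].

**Theorem 1.** *There is an absolute constant $c$ such that, for every $0<\varepsilon\le1$, every $R$-regular state can be reached exactly from rest in three stages.*

1. *The terminal atom compresses the chain along a path that depends only on $N$ and $R$.*
2. *For a time at most $(NR)^c/\varepsilon$, it is subjected to a constant load plus a signal of magnitude at most $\varepsilon$. On each of a sequence of equal time intervals, the signal is a sum of harmonics at the eigenfrequencies of the loaded chain.*
3. *The terminal atom retraces the path of stage 1.*

*Stages 1 and 3 together last less than unit time. The total force never exceeds $(NR)^c$.*

**Model 2.** Both ends are fixed and a force $u(t)$ acts on one atom $j$:

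$$\ddot q_i=V'(r_{i+1})-V'(r_i)+\delta_{ij}u(t),\qquad i=1,\dots,N. \tag{1}$$

Our main result is the following.

**Theorem 2.** *There is an absolute constant $c$ such that, for all $N\ge1$, $1\le j\le N$, $R\ge2$ and $0<T\le1$, any $R$-regular state of (1) can be taken exactly to any other in time $T$ by a force with*

$$|u(t)|\le (NR/T)^{c}.$$

For $T>1$ the bound $(NR)^c$ holds, with a possibly larger $c$ (see Section 5.1). If the target lies in a bush, then after the force is switched off the chain stays in that bush forever.

**Theorem 3.** *In Theorem 2 one can also achieve $|u(t)|\le C(N,R)\,T^{-2}$. Let $F_{\min}(T)$ be the infimum of $\sup|u|$ over the forces that take the rest state, in time $T$, to an $R$-regular target with displacement vector $x\neq0$. Then, for every $j$,*

$$\frac{2|x|}{T^2}\le F_{\min}(T)\le\frac{C(N,R)}{T^2},\qquad 0<T\le1 .$$

## 3. Excitation of vibrations by the action on a terminal atom

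A **segment** consists of a wall $y_0=0$ and atoms $y_1<\dots<y_m$, with gaps $r_i=y_i-y_{i-1}$. The last atom is the **piston**, and $L=y_m$ is the length. The equations are

$$\ddot y_i=V'(r_{i+1})-V'(r_i)\quad(i<m),\qquad \ddot L=-V'(r_m)+f(t). \tag{2}$$

We may prescribe the path $L(t)$ and read off the force $f$ from the last equation. Equations (2) are reversible in time.

For use in Section 4, we allow in this section

$$V(r)=\frac{r^{-12}}{12}-\mu\frac{r^{-6}}6,\qquad 0\le\mu\le1.$$

The letter $C$ denotes absolute constants, independent of $\mu$, which may change from line to line. We have

$$|V'(r)|\le\max(1,r^{-13}),\qquad r^{-12}\le24(V+1),\qquad -rV'(r)\le13(V+1). \tag{3}$$

The last two inequalities are quadratic in $r^{-6}$ and are checked directly.

### 3.1. Motion over short times

**Lemma 1.** *Let the initial state be $R$-regular. Prescribe a continuous path with $L(t)\ge L(0)-\frac1{4R}$ on a time interval of length at most $(2R)^{-13}$. Then all gaps remain at least $\frac1{2R}$, and the speeds of the atoms $i<m$ remain at most $2R$. The positions and velocities of these atoms change by at most $2(2R)^{13}t$. Their motion depends continuously on the initial state and on the path, in the uniform norm.*

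*Proof.* While all gaps are at least $\frac1{2R}$, the accelerations of these atoms are at most $2(2R)^{13}$ by (3). Their velocities therefore change by at most $2\le R$, and their positions by at most $2Rt\le\frac1{8R}$. Every gap is then at least $\frac1R-\frac3{8R}>\frac1{2R}$, so the assumption persists. Continuity follows from Gronwall's inequality. ∎

### 3.2. Compression of the chain

For $0<\ell_*\le1/4$, let $S$ be the compressed rest state $y_i=i\ell_*$, $\dot y_i=0$. We measure the deviation from $S$ by $X=(\xi,\xi')$, where

$$\xi_i=\frac{y_i}{\ell_*}-i,\qquad \xi_i'=\ell_*^6\dot y_i,\qquad \|X\|^2=|\xi'|^2+\gamma|D\xi|^2 .$$

Here $(D\xi)_i=\xi_i-\xi_{i-1}$, $\xi_0=0$, and $\gamma=13-7\mu\ell_*^6\in[12,13]$.

Let $B\ge2$, and take a $B$-regular initial state with $m\le B$ and $L(0)\le B$. For $\ell_*\le\frac1{2B}$, put

$$t_1=\frac1{2B},\quad \delta=(2B)^{-13},\quad \ell_0=\frac{L(0)}m,\quad w=\frac{\ell_0-\ell_*}{t_1},\quad \ell(t)=\ell_0-wt .$$

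Move the piston along

$$L(t)=m\ell(t)+\big(\dot L(0)+mw\big)\,t\,(1-t/\delta)_+^2,\qquad 0\le t\le t_1. \tag{4}$$

The second term only matches the initial velocity. For $t\ge\delta$ the piston moves at constant speed.

**Lemma 2.** *Along (4) we have $L(t)\le L(0)+\frac1{4B}$ and $|f|\le B^C\ell_*^{-15}$. At time $t_1$,*

$$\|X\|\le B^C\ell_* .$$

*Proof.* **Step 1: the initial interval.** Since $0<mw\le2B^2$, on $[0,\delta]$ we have

$$|L(t)-L(0)|\le5B^2\delta\le\frac1{4B},\qquad |\ddot L|\le \frac{12B^2}{\delta}.$$

By Lemma 1, the gaps on this interval are at least $\frac1{2B}$, the speeds are at most $B^C$, and $|f|\le B^C$. Also $\ell(\delta)\ge\ell_0/2\ge\frac1{2B}$. For $t\ge\delta$ we have $L=m\ell\le L(0)$.

**Step 2: a rough energy bound.** For $t\ge\delta$, set

$$z_i=\frac{y_i}\ell-i,\qquad s_i=\frac{r_i}{\ell}=1+z_i-z_{i-1}.$$

Then $z_0=z_m=0$ and $\sum s_i=m$. We write $z=(z_1,\dots,z_{m-1})$. Because $\ddot\ell=0$,

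$$\frac{d}{dt}(\ell^2\dot z_i)=\ell\,\ddot y_i. \tag{5}$$

Let $E=\frac12\ell^2|\dot z|^2+\sum(V(r_i)+1)$. We use (5), the identity $\dot r_i=-\frac w\ell r_i+\ell(\dot z_i-\dot z_{i-1})$, and summation by parts. Together with (3), they give

$$\dot E=\frac w\ell\Big(\ell^2|\dot z|^2-\sum r_iV'(r_i)\Big)\le13\frac w\ell E .$$

Thus $\ell^{13}E$ does not increase. By Step 1, $E(\delta)\le B^C$, so

$$E\le B^C\ell^{-13}. \tag{6}$$

By (3), no gap closes, and $|f|=|V'(r_m)|\le B^C\ell_*^{-15}$.

**Step 3: compression as friction.** Introduce the time $d\tau=dt/\ell^7$, denoted by primes. Put $\kappa=w\ell^6$ and $\nu=\mu\ell^6$, so that

$$\ell'=-\kappa\ell,\qquad \kappa'=-6\kappa^2,\qquad \nu'=-6\kappa\nu .$$

Equation (5) becomes

$$z''+5\kappa z'=-\nabla U,\qquad U=\Phi-\nu\Psi, \tag{7}$$

where

$$\Phi=\sum\frac{s_i^{-12}-1}{12},\qquad \Psi=\sum\frac{s_i^{-6}-1}{6}.$$

Since $\sum(s_i-1)=0$, convexity gives $\Psi\ge0$. Moreover,

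$$\Phi-\Psi=\frac1{12}\sum(s_i^{-6}-1)^2\ge0. \tag{8}$$

Put $J=z\cdot\nabla\Phi=\sum(s_i-1)(1-s_i^{-13})$. As $\Phi$ is convex and $\Phi(0)=0$, we have $J\ge\Phi$. Comparing term by term,

$$z\cdot\nabla\Psi=\sum(s_i-1)(1-s_i^{-7})\le J .$$

Define

$$\Lambda=U+Q,\qquad Q=\tfrac12|z'|^2+3\kappa\,z\cdot z'+\tfrac{33}2\kappa^2|z|^2 .$$

The inequality $3\kappa|z||z'|\le\frac14|z'|^2+9\kappa^2|z|^2$ gives

$$\tfrac14|z'|^2\le Q\le\tfrac34|z'|^2+26\kappa^2|z|^2. \tag{9}$$

When $\Lambda$ is differentiated along (7), the terms in $z\cdot z'$ cancel:

$$\Lambda'=\kappa\big(6\nu\Psi-3z\cdot\nabla U-2|z'|^2-198\kappa^2|z|^2\big).$$

Using (9) and $\Psi\le\Phi\le J$, we obtain

$$\Lambda'+2\kappa\Lambda\le\kappa\big(2\Phi+4\nu\Psi-3J+3\nu\,z\cdot\nabla\Psi\big)\le\kappa(7\nu-1)J .$$

The right side is nonpositive once $\ell\le\frac1{2B}$. From that moment $\Lambda/\ell^2$ does not increase.

**Step 4: the final state.** At the moment when $\ell=\frac1{2B}$, we have $\Phi\le2E$, $|z'|^2\le2E$, $|z_i|\le m$ and $\kappa\le w$. By (6), $\Lambda\le B^C$ at that moment, with $C$ independent of $\ell_*$. Hence $\Lambda\le B^C\ell_*^2$ at time $t_1$.

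By (8) and (9),

$$\sum(s_i^{-6}-1)^2\le12\Lambda,\qquad |z'|^2\le4\Lambda .$$

For $0<s\le m$ we have $|s-1|\le m|s^{-6}-1|$, so $|D\xi|^2\le12m^2\Lambda$. Finally, $\xi_i'=z_i'-\kappa y_i/\ell_*$, and $\kappa y_i/\ell_*\le2B^2\ell_*^6$. These estimates give $\|X\|\le B^C\ell_*$. ∎

No averaging or ergodicity assumption was used. The lemma holds for every $B$-regular state, including those with stretched or broken bonds.

### 3.3. Resonant pumping in the compressed chain

Now apply the force

$$f=V'(\ell_*)+\ell_*^{-13}v(\tau),\qquad \tau=t/\ell_*^7 .$$

Put $W(s)=\ell_*^{12}V(\ell_*s)$, so that $W''(1)=\gamma$, and let $g(\sigma)=W'(1+\sigma)-W'(1)-\gamma\sigma$. Equations (2) become

$$\xi''=-\gamma D^{T}D\xi-D^Tg(D\xi)+v\,e_m, \tag{10}$$

where $g$ acts componentwise and $e_m$ is the last coordinate vector.

Write (10) as $X'=AX+G(X)+vb$. Here $e^{A\tau}$ is an isometry, $\|b\|=1$ and $G(0)=0$. Since $D^T$ has norm at most 2, there is an absolute constant $C_0\ge1$ such that

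$$\|G(X)-G(\tilde X)\|\le C_0\max(\|X\|,\|\tilde X\|)\,\|X-\tilde X\| \tag{11}$$

in the unit ball.

The normal modes and frequencies of (10), for $a=1,\dots,m$, are

$$\varphi_a(i)=\frac{2\sin i\theta_a}{\sqrt{2m+1}},\qquad \omega_a=2\sqrt\gamma\sin\frac{\theta_a}2,\qquad \theta_a=\frac{(2a-1)\pi}{2m+1}.$$

We have $|\sin m\theta_a|=\cos\frac{\theta_a}2\ge\frac2{2m+1}$. It follows that

$$|\varphi_a(m)|\ge4(2m+1)^{-3/2},\qquad \omega_{a+1}-\omega_a\ge\frac{4\pi\sqrt\gamma}{(2m+1)^2}\ge m^{-2}. \tag{12}$$

Also $2\omega_1\ge m^{-2}$. Set

$$\Theta=8m^3,\qquad \rho=(16C_0\Theta^3)^{-1}.$$

A **resonant signal** is a real linear combination of the functions $\cos\omega_a\tau$ and $\sin\omega_a\tau$ on an interval of length $\Theta$.

**Lemma 3.** *Let $\|X_0\|\le\rho/2$.*

*(i) One resonant signal with $|v|\le2\rho$, depending continuously on $X_0$, takes $X_0$ to $0$.*

*(ii) For any $\varepsilon_1>0$, at most $1+4\rho/\varepsilon_1$ consecutive resonant signals with $|v|\le\varepsilon_1$ take $X_0$ to $0$.*

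*In both cases $\|X\|\le1$ throughout.*

*Proof.* **The linear problem.** Omit $G$. The amplitudes $Z_a=\varphi_a\cdot(\xi'+\mathrm i\omega_a\xi)$ satisfy

$$Z_a'=\mathrm i\omega_aZ_a+\varphi_a(m)v,\qquad \|X\|^2=\sum|Z_a|^2 .$$

To go from $0$ to a state $Y$ in time $\Theta$, we must prescribe the $2m$ moments

$$\int_0^\Theta e^{\pm\mathrm i\omega_a(\Theta-\tau)}v\,d\tau .$$

Their required values are $Z_a(Y)/\varphi_a(m)$ and the complex conjugates. We seek $v$ in the span of these exponentials.

Their Gram matrix has diagonal entries $\Theta$. The numbers $\pm\omega_a$ are separated by at least $m^{-2}$, so each off-diagonal entry has modulus at most $2m^2$. The matrix is therefore bounded below by $\Theta-4m^3=\Theta/2$. The solution $v_Y$ is unique, hence real. It is linear in $Y$, and by (12),

$$|v_Y|\le\sqrt{2m}\cdot\frac2\Theta\cdot\frac{\sqrt2\,(2m+1)^{3/2}}4\,\|Y\|\le\|Y\| .$$

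**The nonlinear problem.** Apply $v_Y$ to (10), with $\|X_0\|\le\rho$ and $\|Y\|\le2\rho$. As long as $\|X\|\le4\Theta\rho$, Duhamel's formula gives

$$\|X\|\le\rho+2\Theta\rho+C_0\Theta(4\Theta\rho)^2=2\rho+2\Theta\rho<4\Theta\rho .$$

The bound therefore persists on $[0,\Theta]$.

In the ball of radius $4\Theta\rho$, the map $G$ has Lipschitz constant at most $\frac1{4\Theta^2}$ by (11). Two solutions with parameters $Y$ and $\tilde Y$ thus differ by at most $2\Theta\|Y-\tilde Y\|$. Consequently,

$$\mathcal N(Y)=\int_0^\Theta e^{A(\Theta-\tau)}G(X(\tau))\,d\tau$$

has Lipschitz constant at most $1/2$.

Let $\Pi(X_0)$ be the state at time $\Theta$ for $v=0$. Then

$$X(\Theta)=\Pi(X_0)+Y+\mathcal N(Y)-\mathcal N(0).$$

By the contraction principle, for each $\eta$ with $\|\eta\|\le\rho$ there is a unique $Y$ in the ball of radius $2\rho$ such that

$$X(\Theta)=\Pi(X_0)+\eta. \tag{13}$$

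It satisfies $\|Y\|\le2\|\eta\|$ and depends continuously on $(X_0,\eta)$.

**Reaching zero.** For $v=0$, equation (10) conserves

$$\mathcal H=\tfrac12|\xi'|^2+\sum\big[W(1+\sigma_i)-W(1)-W'(1)\sigma_i\big],\qquad \sigma=D\xi .$$

In the ball of radius $4\Theta\rho\le1/256$, this function is convex and $\frac14\|X\|^2\le\mathcal H\le\|X\|^2$. The set $\{\|X\|\le\rho,\ \mathcal H\le\rho^2/4\}$ contains $X_0$. It is mapped into itself by $\Pi$ and by multiplication by any number in $[0,1]$.

For (i), take $\eta=-\Pi(X_0)$ in (13).

For (ii), at each step take

$$\eta=-\vartheta\,\Pi(X),\qquad \vartheta=\min\Big(1,\frac{\varepsilon_1}{2\|\Pi(X)\|}\Big).$$

Then $|v|\le\varepsilon_1$. If $\vartheta=1$, we reach zero. Otherwise $\vartheta\ge\varepsilon_1/(4\sqrt{\mathcal H})$, and by convexity the new energy is at most $(1-\vartheta)\mathcal H$. Thus $\sqrt{\mathcal H}$ decreases by at least $\varepsilon_1/8$. This can happen at most $4\rho/\varepsilon_1$ times. ∎

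### 3.4. Combining the two stages

Since $m\le B$, we have $\rho\ge B^{-C}$. Choose $\ell_*=B^{-c_1}$, where the absolute constant $c_1$ is so large that

- $\ell_*\le\frac1{2B}$;
- Lemma 2 gives $\|X\|\le\rho/2$;
- $\ell_*^7\Theta\le\frac1{2B}$.

Apply Lemma 2, then Lemma 3(i), and then hold the segment at $S$ under the constant load. During the resonant stage, $L\le2m\ell_*\le L(0)$. This proves the following statement.

**Proposition 4.** *There is an absolute constant $c_2$ such that every $B$-regular state with $m\le B$ and $L(0)\le B$ can be taken to $S$ in time $1/B$, with*

$$|f|\le B^{c_2},\qquad L(t)\le L(0)+\frac1{4B}.$$

*The state $S$ depends only on $m$ and $B$. The piston path depends continuously on the initial state.*

To go from $S$ to a given state, reverse the velocities of that state, take the result to $S$, and run the motion backwards.

*Proof of Theorem 1.* Take $\mu=1$, $m=N+1$ and $B=\max(N+1,R)$. Both the rest state and the velocity-reversed target have $L=N+1$ and $\dot L=0$. Formula (4) therefore gives the same path for both.

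Take each of the two states to $S$ by Lemma 2 and Lemma 3(ii), with $\varepsilon_1=\varepsilon\ell_*^{13}$. Join the first motion to the time reverse of the second. The signal then has magnitude at most $\varepsilon$, and the middle stage lasts at most

$$2\ell_*^7\Theta(1+4\rho/\varepsilon_1)\le B^C/\varepsilon .$$

The force is at most $B^C$ throughout. ∎

## 4. Removal of energy under a large load

To obtain the sharp power of $T$, we first remove most of the energy by feedback. We return to $\mu=1$ for the physical segment.

For $F\ge1$, put

$$\lambda=F^{-1/13},\qquad y=\lambda Y,\qquad t=\lambda^7\tau .$$

Then $Y$ obeys (2) with $\mu=\lambda^6$ and with the force $f/F$. Denote its gaps by $S_i$. Up to a constant, its potential is $P(S)=(S^{-6}-\mu)^2/12$.

Apply the feedback

$$f/F=-1-\tfrac12\chi(Y_m'),\qquad \chi(v)=\frac v{1+|v|}. \tag{14}$$

The enthalpy $h=\frac12|Y'|^2+\sum P(S_i)+Y_m$ satisfies

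$$h'=-\tfrac12Y_m'\chi(Y_m')\le\min\big(0,\tfrac12(1-|Y_m'|)\big). \tag{15}$$

In particular, solutions exist for all positive times.

**Lemma 5.** *For each $m$ there are $h_*\ge1$ and $\beta\in(0,1)$, independent of $\mu\in[0,1]$, such that*

$$h(0)\ge h_*\quad\Longrightarrow\quad h\big(\sqrt{h(0)}\big)\le(1-\beta)\,h(0).$$

*Proof.* Suppose not. Then there is a sequence of solutions with $H=h(0)\to\infty$ and $h(\sqrt H)/H\to1$. Define

$$\hat Y_i(s)=\frac{Y_i(\sqrt H s)}{H},\qquad 0\le s\le1,$$

and let dots denote $d/ds$ in this proof. We have $0\le\hat Y_i\le1$ and $|\dot{\hat Y}|\le\sqrt2$. Along a subsequence, $\hat Y$ converges uniformly to a limit $\hat Y^\infty$.

By (15),

$$\int_0^1|\dot{\hat Y}_m|\,ds\le\frac{2\,(H-h(\sqrt H))+\sqrt H}{H}\to0 .$$

Hence $\hat Y_m^\infty$ is constant.

Put $p_i=-P'(S_i)$ for $i\le m$, and $p_{m+1}=1+\frac12\chi(Y_m')\in[\frac12,\frac32]$. The equations of motion are

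$$\ddot{\hat Y}_i=p_i-p_{i+1}.$$

Suppose that $\hat Y^\infty_i,\dots,\hat Y^\infty_m$ all equal the same constant. Summing their equations gives

$$p_i=p_{m+1}+\sum_{l\ge i}\ddot{\hat Y}_l .$$

For every smooth $\psi\ge0$ with compact support in $(0,1)$, integration by parts then gives

$$\liminf\int\psi\,p_i\,ds\ge\frac12\int\psi\,ds .$$

If $\hat Y^\infty_{i-1}<\hat Y^\infty_i$ on some interval, then $S_i\to\infty$ and $p_i\to0$ locally uniformly there. This contradicts the last inequality. So $\hat Y^\infty_{i-1}=\hat Y^\infty_i$. By induction down to the wall, $\hat Y^\infty=0$.

Next, $-SP'(S)\ge P(S)-1$. Indeed, with $b=S^{-6}$,

$$-SP'-P=\frac{(b-\mu)(11b+\mu)}{12}\ge-1 .$$

Therefore

$$\frac d{ds}\big(\hat Y\cdot\dot{\hat Y}\big)=|\dot{\hat Y}|^2+\frac1H\sum_{i\le m}S_ip_i-\hat Y_mp_{m+1}\ge\frac{h-m}H-\frac52\hat Y_m .$$

Integrate over $[0,1]$. The left side tends to $0$ and the right side tends to $1$, a contradiction. ∎

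**Proposition 6.** *Given $N$ and $R$, there are constants $F_0$ and $C_1$ with the following property. For $F\ge F_0$, every $R$-regular state of a segment with $m\le N$ and $L(0)\le N+1$ can be taken, in time $C_1F^{-1/2}$, to a compressed rest state that is independent of the initial state. Along the way,*

$$|f|\le C_1F,\qquad L(t)\le L(0)+\frac1{4R}.$$

*The piston path depends continuously on the initial state.*

*Proof.* Constants in this proof may depend on $N$ and $R$. Let $E_0\le C$ be the initial value of $\frac12|\dot y|^2+\sum(V(r_i)+\frac1{12})$. Then

$$h(0)=\lambda^{12}E_0+L(0)/\lambda\le C/\lambda .$$

Under (14), $h$ does not increase, so $L(t)\le\lambda h(0)=L(0)+E_0/F$.

By repeated use of Lemma 5, we have $h\le h_*$ after a scaled time

$$\sum_{n\ge0}\sqrt{(1-\beta)^nh(0)}\le C\lambda^{-1/2}.$$

Run the feedback for the fixed scaled time $C\lambda^{-1/2}$. In physical time this is $C\lambda^{13/2}=CF^{-1/2}$.

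The bound $h\le h_*$ makes the scaled state $B_*$-regular, with $m\le B_*$ and $Y_m\le B_*$, where $B_*$ depends only on $N$. Apply Proposition 4 to the scaled segment, with $\mu=\lambda^6$. This takes a physical time $\lambda^7/B_*\le F^{-1/2}$ and a force at most $B_*^{c_2}F$. It increases the length by at most $\lambda$.

Choose $F_0$ so that $E_0/F+\lambda\le\frac1{4R}$ for $F\ge F_0$. Both stages depend continuously on the initial state. ∎

## 5. Excitation of vibrations by the action on an individual atom

In Model 2, atom $j$ is the common piston of two segments. The left one has length $q_j$. The right one, viewed from the right wall, has length $N+1-q_j$. Each has at most $N$ bonds.

The repulsion between atoms is unbounded, but their attraction is bounded. When the piston compresses one segment, it moves away from the other and hardly affects it over a short time. We use this to treat the segments in turn.

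### 5.1. Proofs of the upper bounds

Fix $R$ and a time $t_*\le\frac12(4R)^{-14}$. We need the following property.

**(P)** Any two $2R$-regular states of a segment with $m\le N$ and lengths $L_a,L_b\le N+1$ can be joined in time $t_*$, with

$$|f|\le F_*,\qquad L(t)\le\max(L_a,L_b)+\frac1{8R},$$

and with a piston path that depends continuously on the two states.

Proposition 4 and its time reverse, with $B=\max(N+1,2R,2/t_*)$, give (P) with

$$F_*\le(NR/t_*)^C. \tag{16}$$

Any remaining time is spent in the compressed rest state.

For $t_*\le t_0(N,R)$, we may instead use Proposition 6, with $2R$ in place of $R$ and $F=(2C_1/t_*)^2$. This gives (P) with

$$F_*\le C(N,R)\,t_*^{-2}. \tag{17}$$

**Lemma 7.** *If (P) holds, any two $R$-regular states of (1) can be joined in time $2t_*$ with $|u|\le F_*+(4R)^{13}$.*

*Proof.* Let $q_j^0$ and $q_j^1$ be the initial and target positions of atom $j$. After reflecting the chain if necessary, we may assume $q_j^1\ge q_j^0$.

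Let $\zeta_1$ list the target positions and velocities of the atoms $j+1,\dots,N$. Let $\mathcal C$ be the closed ball of radius $\frac1{4R}$ about $\zeta_1$ in the maximum norm. Every $\zeta\in\mathcal C$, together with the target position and velocity of atom $j$, is a $2R$-regular state of the right segment.

*First operation.* Use (P) to take the right segment to this state. Throughout, $q_j(t)\ge q_j^0-\frac1{8R}$, so Lemma 1 applies to the left segment. It ends in a $2R$-regular state that depends continuously on $\zeta$.

*Second operation.* Use (P) to take the left segment, including atom $j$, to its target state. Throughout, $q_j(t)\le q_j^1+\frac1{8R}$, so Lemma 1 applies to the right segment with $2R$ in place of $R$. Its atoms move from $\zeta$ to $\zeta+\Delta(\zeta)$, where $\Delta$ is continuous and

$$\|\Delta(\zeta)\|_\infty\le2(4R)^{13}t_*\le\frac1{4R}.$$

The map $\zeta\mapsto\zeta_1-\Delta(\zeta)$ sends $\mathcal C$ into itself. By Brouwer's theorem it has a fixed point. For this $\zeta$, every atom finishes in its target state. If $j=N$, no fixed point is needed.

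In each operation, $u$ differs from $\pm f$ by the force in the bond on the other side of the piston. That gap is at least $\frac1{4R}$, so (3) gives the stated bound. ∎

*Proof of Theorem 2 and of the upper bound in Theorem 3.* By conservation of energy and (3), the free motion of an $R$-regular state remains $R'$-regular for some $R'$ with $R\le R'\le(NR)^C$. Put

$$t_*=\tfrac12\min\big(T,(4R')^{-14}\big).$$

Let the chain move freely for the time $T-2t_*$, and then apply Lemma 7 with $R'$ in place of $R$. Estimate (16) gives Theorem 2. The same argument covers $T>1$.

For Theorem 3, also include $t_0(N,R')$ in the minimum. For $T\le1$ we then have $t_*\ge c(N,R)\,T$, and (17) gives the result. ∎

### 5.2. Lower bounds on the force

**Proposition 8.** *Let the chain start from rest, and let $|u|\le F$.*

*(i) We have $F\ge2|x(T)|/T^2$.*

*(ii) Suppose that all gaps stay in an interval on which $|V''|\le K$. Then an atom $i$ at distance $d=|i-j|$ from the driven atom satisfies*

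$$F\ge\frac{(2d+2)!}{(4K)^d\,T^{2d+2}}\,|x_i(T)| .$$

*Both statements also hold for the harmonic chain.*

*Proof.* (i) The rest state is the global minimum of the energy. The excess energy $E_+$ therefore satisfies

$$E_+\ge\tfrac12|\dot q|^2,\qquad \dot E_+=u\dot q_j\le F\sqrt{2E_+}.$$

Hence $|\dot q|\le Ft$ and $|x(t)|\le Ft^2/2$.

(ii) Put $M_d(t)=\max_{|i-j|\ge d}|x_i(t)|$. If $|i-j|\ge d\ge1$, then

$$|\ddot x_i|\le K|x_{i+1}-2x_i+x_{i-1}|\le4KM_{d-1}.$$

Start from $M_0\le Ft^2/2$ and integrate twice at each step. This gives

$$M_d(t)\le\frac{F(4K)^d\,t^{2d+2}}{(2d+2)!}.\qquad ∎$$

Part (i) completes the proof of Theorem 3.

In every normal mode the atoms $1$ and $N$ are displaced, and one of them has $d\ge(N-1)/2$. Part (ii) therefore applies with $d$ of order $N$ to any method that keeps all gaps above $1/2$, for which $K=13\cdot2^{14}$. At fixed $T$ and fixed amplitude, such a method needs a force growing faster than exponentially in $N$. At fixed $N$, it needs at least a constant times $T^{-(N+1)}$. Strong compression is thus necessary for the bounds in Theorems 2 and 3.

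### 5.3. The chain with $N=11$ mobile atoms

Mode 6 of this chain forms a one-dimensional bush with the pattern

$$a\,[1,0,-1,0,1,0,-1,0,1,0,-1].$$

The even atoms are key atoms. In the harmonic approximation, no force on any of them excites this mode.

For the Lennard-Jones chain, take any $0<|a|<1$, which is the whole range allowed by the ordering of the atoms. The state with this pattern and zero velocities is $R$-regular for $R=\max\big(2,(1-|a|)^{-1}\big)$. By Theorem 3 it can be created exactly from any atom, including a key atom. The smallest force lies between $2\sqrt6\,|a|\,T^{-2}$ and $C(a)\,T^{-2}$. Afterwards the other ten modes have zero amplitude for all time.

The same conclusion holds for the multidimensional bushes, such as those formed by the modes $\{4,8\}$ and $\{3,6,9\}$.

## 6. Summary

For Lennard-Jones chains, the conclusion of [6] that all bushes can be excited now holds in an exact and quantitative form. Any vibration in any bush can be created from any atom in any prescribed time, by a force polynomial in $N$ and $1/T$. For each $N$, the optimal dependence on time is $T^{-2}$. When a terminal atom is driven, its compression and release can be made independent of the target. The bush is then selected by an arbitrarily weak resonant signal.

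These results have limits:

- The exponent $c$ given by the proof is large and has not been optimized.
- The constant in Theorem 3 comes from a compactness argument and is not shown to be polynomial in $N$.
- We do not prove a polynomial bound in $N$ when the *total* force is weak.
- The compression goes beyond the range in which the Lennard-Jones potential describes real materials.
- Exact excitation does not make an unstable bush stable against errors in the force.
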